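\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RE}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\veps}{\varepsilon}

\title{Classification of stationary level surfaces\\ of nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\RE^N$ be a domain with connected, possibly unbounded boundary. Let $u$ solve $\pa_tu=\Delta\phi(u)$, either in $\Om$ with initial value $0$ and boundary value $1$, or in $\RE^N$ starting from the characteristic function of $\RE^N\setminus\Om$. Suppose that one level surface of $u$ in $\Om$ does not move in time. With no condition on $\Om$ at infinity, we prove that $\pa\Om$ is a hyperplane, a sphere or a spherical cylinder. This holds for every $\phi$ when $N\le3$, and for a generic $\phi$ in every dimension.

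For the Cauchy problem we obtain two further results, valid for all $N$ and all $\phi$. One characterizes spheres and spherical cylinders. The other says that an entire graph which is itself a stationary level surface is a hyperplane, even beyond the Bernstein dimension.
\end{abstract}

{\footnotesize
\noindent{\bf Key words.} nonlinear diffusion, stationary level surface, overdetermined problem, isoparametric hypersurface, initial behavior.

\noindent{\bf AMS subject classifications.} Primary 35K55, 35N25; Secondary 35B40, 53C40.\par}

\section{Introduction}

Throughout, $\Om\subset\RE^N$, $N\ge2$, is a domain of class $C^2$ whose boundary is nonempty and connected, but possibly unbounded. The function $\phi$ satisfies
\begin{equation}\label{phi}
\phi\in C^2(\RE),\qquad \phi(0)=0,\qquad 0<\delta_1\le\phi'\le\delta_2 .
\end{equation}
We write $u$ for the bounded solution of the initial-boundary value problem
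\begin{equation}\label{D}
\pa_tu=\Delta\phi(u)\ \text{ in }\Om\times(0,\infty),\quad u=1\ \text{ on }\pa\Om\times(0,\infty),\quad u=0\ \text{ on }\Om\times\{0\},
\end{equation}
or of the Cauchy problem
\begin{equation}\label{C}
\pa_tu=\Delta\phi(u)\ \text{ in }\RE^N\times(0,\infty),\qquad u=\chi_{\Om^c}\ \text{ on }\RE^N\times\{0\}.
\end{equation}
Existence, uniqueness and the bounds $0<u<1$ are discussed in \cite{MS12}. We use the comparison principle of \cite[Theorem A.1]{MS12}: in an arbitrary domain, a bounded classical subsolution lies below a bounded classical supersolution if this is so on the lateral boundary and for their initial traces in $L^1_{loc}$.

A {\it stationary level surface} of $u$ is a connected, properly embedded $C^1$ hypersurface $\Gamma\subset\RE^N$ without boundary such that, for some function $a$,
\[
u(x,t)=a(t)\quad\text{for all }x\in\Gamma,\ t>0 .
\]
For \eqref{D} we require $\Gamma\subset\Om$. We call a hypersurface {\it round} if it is a hyperplane, a sphere or a spherical cylinder. By the theorem of Levi-Civita and Segre \cite{Se}, these are the complete connected hypersurfaces with constant principal curvatures. If $\pa\Om$ is round, the parallel hypersurfaces are stationary. The basic question of the subject is whether the converse holds.

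For bounded $\pa\Om$ the answer is yes. Magnanini and Sakaguchi proved this for the heat equation in \cite{MS02}, and for nonlinear diffusion in \cite{MS10,MS13} by moving planes. For unbounded $\pa\Om$, the classification problem was raised in \cite{MPrS}. It was solved in \cite{MPeS} for the Cauchy problem for the heat equation in $\RE^3$.

For nonlinear diffusion with unbounded boundary, the results known to us concern entire graphs. Under conditions on the graph at infinity, the sliding method shows that it is a hyperplane; see \cite[Theorem 2.3]{MS12} and \cite[Theorem 1.1]{Sa13}. The curvature formula of \cite[Theorem 1.1]{MS12} cannot be applied to $\Gamma$ directly. It concerns integrals of $u$ over balls, and the balance law that links these to the values of $u$ at the centers is a property of the heat equation.

Our main theorem makes no geometric assumption. Only the restriction of $\phi$ to $[0,1]$ matters. For $2\le k\le\infty$, let $\mathcal F^k$ be the Baire space of functions $\phi\in C^k([0,1])$ with $\phi(0)=0$ and $\phi'>0$.

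\begin{theorem}\label{th:main}
Let $u$ solve \eqref{D} or \eqref{C}, and suppose that $u$ has a stationary level surface $\Gamma\subset\Om$.
\begin{itemize}
\item[\rm(i)] If $N\le3$, then $\pa\Om$ is round and $\Gamma$ is parallel to it.
\item[\rm(ii)] The same is true in every dimension for all $\phi$ in a residual subset of $\mathcal F^k$, for each $2\le k\le\infty$. This subset does not depend on $N$, $\Om$ or the problem. In particular, the conclusion holds whenever there is no $\veps>0$ with $\phi\in C^\infty(0,\veps)$.
\end{itemize}
\end{theorem}

For the Cauchy problem, the next theorem applies to all $N$ and all $\phi$, and it allows $\Gamma=\pa\Om$.

\begin{theorem}\label{th:cauchy}
Let $u$ solve \eqref{C} and have a stationary level surface $\Gamma\subset\RE^N$.
\begin{itemize}
\item[\rm(i)] If exactly one of the sets $\Om$, $\Om^c$ contains arbitrarily large balls, then $\pa\Om$ is a sphere or a spherical cylinder.
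\item[\rm(ii)] If $\Om=\{x_N>f(x')\}$ with $f\in C^2(\RE^{N-1})$, then $f$ is affine.
\end{itemize}
\end{theorem}

When $\Gamma=\pa\Om$, part (ii) was recently proved by Sakaguchi \cite[Theorem 1.3]{Sa26} under two restrictions. The derivatives $\phi''$ and $\phi'''$ had to be small, and either $N\le8$ or $\nabla f$ had to be bounded. The second restriction comes from Bernstein's theorem for minimal graphs, which fails for $N\ge9$ \cite{BDG}. Both are removed here.

\begin{remark}
We do not settle the question for $N\ge4$ and a prescribed smooth $\phi$, such as an analytic one, outside the cases of Theorem \ref{th:cauchy}. Remark \ref{rm:six} shows that short-time expansions at single points cannot be enough in high dimensions. In Theorem \ref{th:main}(i) the case $\Gamma=\pa\Om$ must be excluded, because of the helicoid \cite{MPrS}.
\end{remark}

Both theorems start from a pointwise counterpart of the formula in \cite{MS12}. Rescale time so that $\phi'(0)=1$. Let $U$ be the one-dimensional similarity profile (see \cite{AtP} and \cite[Appendix]{MS12}):
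\begin{equation}\label{U}
(\phi'(U)U')'+\tfrac12\xi U'=0,\qquad U'<0,\qquad U(+\infty)=0,
\end{equation}
with $U(0)=1$ for \eqref{D} and $U(-\infty)=1$ for \eqref{C}. Let $\nu$ be the inward unit normal to $\pa\Om$, let $\kappa_j$ be the principal curvatures with respect to $\nu$, and put $H=\sum_j\kappa_j$.

\begin{theorem}\label{th:asym}
Suppose that $B_R(x_0)\subset\Om$ and $\overline{B_R(x_0)}\cap\pa\Om=\{y_0\}$. Put $J=\prod_j(1-R\kappa_j(y_0))$. Then
\begin{equation}\label{first}
\lim_{t\to0^+}\frac{u(x_0,t)}{U(R/\sqrt t)}=J^{-1/2}\in(0,+\infty].
\end{equation}
If $J>0$ and $\pa\Om$ is $C^\infty$ near $y_0$, then
\begin{equation}\label{second}
\frac{u(x_0,t)}{U(R/\sqrt t)}=J^{-1/2}\Big\{1+\Big(\Theta+\frac{\gamma H(y_0)}{2R}\Big)t+o(t)\Big\}.
\end{equation}
Here $\Theta$ depends only on $R$ and on $\pa\Om$ near $y_0$. The constant $\gamma$ depends only on $\phi$ and the problem, and it vanishes for the Cauchy problem for the heat equation.

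Finally, for problem \eqref{C} there is $\gamma_0>0$ such that, for every $y\in\pa\Om$,
\begin{equation}\label{zero}
u(y,t)=U(0)+\gamma_0H(y)\sqrt t+o(\sqrt t).
\end{equation}
\end{theorem}

Formula \eqref{zero} is \cite[Theorem 1.1]{Sa26} without the smallness condition on $\phi$.

Section \ref{s2} proves Theorem \ref{th:asym} by barriers, which refine those of \cite{MS12}. Section \ref{s3} proves Theorem \ref{th:main}(i). As in \cite{MPeS}, two coefficients of the expansion produce a transnormal function; we then reach a contradiction that does not depend on $\gamma$.

Section \ref{s4} proves Theorem \ref{th:main}(ii). If $\Gamma$ is not round, the flux through it is not constant; this step adapts an induction of Savo \cite{Sav}. We then show that two points with the same history and different fluxes force $\phi$ to be smooth. The tool is the partial hodograph transform \cite{KN}.

Section \ref{s5} proves Theorem \ref{th:cauchy} by showing, from the behavior for large times, that $\Gamma$ lies in a quadric. A similar passage to a quadric was used for uniformly distributed measures in \cite{KP}. Two computations are left to the Appendix.

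\section{Short-time asymptotics at a point}\label{s2}

Let $d$ be the signed distance to $\pa\Om$, positive in $\Om$. Put
\[
A(\xi)=\phi'(U(\xi)),\qquad E(\xi)=\exp\Big(-\int_0^\xi\frac{s\,ds}{2A(s)}\Big),\qquad U_*(\xi)=\frac1{\sqrt{4\pi}}\int_\xi^\infty e^{-s^2/4}ds .
\]
By \eqref{U}, $AU'$ is a negative multiple of $E$. Hence, for both problems, $U$ is a bounded decreasing solution on all of $\RE$. Moreover, for some $c_0>0$,
\begin{equation}\label{tail}
|A'|\le Ce^{-c\xi^2}\ \text{ on }\RE,\qquad |A-1|+\Big|\frac U{c_0U_*}-1\Big|\le Ce^{-c\xi^2}\ \text{ on }[0,\infty).
\end{equation}

Define $w$ by $u=U(w/\sqrt t)$. If $\tilde u=U(W/\sqrt t)$, then $\pa_t\tilde u-\Delta\phi(\tilde u)=t^{-1/2}U'\,\mathcal N[W]$, where
\[
\mathcal N[W]=\pa_tW-A(W/\sqrt t)\,\Delta W-\frac W{2t}\big(1-|\nabla W|^2\big).
\]
Since $U'<0$, functions with $\mathcal N[W]\ge0$ are upper barriers for $w$, and those with $\mathcal N[W]\le0$ are lower barriers.

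\begin{lemma}\label{lm:balls}
Let $0<\rho<r$. There is $C=C(\rho)$ such that, for $|x-z|\ge\rho$ and $t<(r-\rho)/C$,
\[
w(x,t)\ge r-|x-z|-Ct\ \text{ if }B_r(z)\subset\Om,\qquad w(x,t)\le|x-z|-r+Ct\ \text{ if }B_r(z)\subset\Om^c .
\]
In particular $w(x,t)\to d(x)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Choose a smooth $\psi$ equal to $|x-z|$ outside $B_\rho(z)$, with $\psi\le\rho$ and $|\nabla\psi|\le1$ inside. Let $C=\delta_2\sup|\Delta\psi|$ and $W=r-\psi-Ct$. Then $W>0$ wherever $|\nabla W|\ne1$, so $\mathcal N[W]\le0\le\mathcal N[-W]$. The initial and boundary values are correctly ordered, and comparison gives the two inequalities. The limit follows by using balls tangent to $\pa\Om$ at a point nearest to $x$.
\end{proof}

The boundary layer is governed by the operator $LQ=Q+\frac12\xi Q'-AQ''$. Put $F(\xi)=(1+\xi_+)^{-3}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lm:ode}
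There is a bounded solution $Y>0$ of $LY=F$ on $\RE$. There is also a bounded solution $Z$ of $LZ=A-1$: for \eqref{C} it is defined on $\RE$ and $Z(0)>-1$; for \eqref{D} it is defined on $[0,\infty)$ and $Z(0)=-1$. For $Q=Y,Z$,
\[
|Q|+(1+|\xi|)|Q'|\le C(1+\xi_+)^{-2},\qquad |Q''|\le C,
\]
and the limit $\gamma=\lim_{\xi\to+\infty}\xi^2Z(\xi)$ exists.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:asym}]
We treat \eqref{zero} as the case $R=0$, $x_0=y_0$. Assume first that $\pa\Om$ is smooth near $y_0$ and that $R\kappa_j(y_0)<1$ for all $j$.

(a) {\it The barriers.} Fix $\veps>0$. For small $\rho>0$ let
\[
G=\{y+s\nu(y):\ y\in\pa\Om,\ |y-y_0|<\rho,\ -\rho<s<R+\rho\};
\]
for \eqref{D} keep only the part where $s>0$. At each such $y$ there are an interior tangent ball of radius $R+2\rho$ and an exterior one of radius $2\rho$. Thus $d=s$ is smooth on $\overline G$, and Lemma \ref{lm:balls} gives
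\begin{equation}\label{apriori}
|w-d|\le C_\rho t\quad\text{on }\overline G\text{ for small }t .
\end{equation}
Let $w_1,w_2$ be the smooth solutions of
\[
w_1+s\pa_sw_1=\Delta d,\qquad 2w_2+s\pa_sw_2=\Delta w_1-w_1\pa_sw_1-\tfrac s2|\nabla w_1|^2 .
\]
They do not involve $\phi$. We have $w_1=s^{-1}\sum_j\log(1-s\kappa_j)$, which equals $-H$ at $s=0$.

Put $\chi=\rho^{-4}\big(|y-y_0|^4+(s-R)_+^4+(-s)_+^4\big)$. Then $s\pa_s\chi\ge0$ and $|\nabla\chi|+|\Delta\chi|\le C_\rho\chi^{1/2}$. With $\xi=s/\sqrt t$, define
\[
W_\pm=d+t\eta_\pm,\qquad \eta_\pm=w_1+tw_2-H(y)Z(\xi)\pm\veps Y(\xi)\pm K\chi ,
\]
where $K\ge1$ will be chosen below.

(b) {\it The differential inequalities.} For any $\eta$,
\begin{multline*}
\mathcal N[d+t\eta]=\eta+t\pa_t\eta+s\pa_s\eta-A(\xi+\sqrt t\,\eta)(\Delta d+t\Delta\eta)\\
+t\eta\,\pa_s\eta+\tfrac t2(s+t\eta)|\nabla\eta|^2 .
\end{multline*}
Insert $\eta_\pm$. The terms that contain only $d,w_1,w_2$, with $A$ replaced by $1$, cancel up to $O(t^2)$. A summand $Q(\xi)$ contributes $LQ$ through $\eta+t\pa_t\eta+s\pa_s\eta-tA(\xi)\pa_s^2\eta$. Therefore
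\[
\mathcal N[W_\pm]=-(A(\xi)-1)(H+\Delta d)\pm\veps F(\xi)\pm K(\chi+s\pa_s\chi)+\mathcal E .
\]
Each term of $\mathcal E$ is bounded by a constant times one of
\[
t^2,\quad \sqrt t\,e^{-c\xi^2},\quad t|A(\xi)-1|,\quad t|Q|,\quad \sqrt t\,|Q'|,\quad \sqrt t\,|\xi|\,Q'^2,\quad t\chi^{1/2},
\]
where $Q=Y$ or $Z$. Since $\sqrt t\,(1+|\xi|)$ is bounded on $G$, we have $t^{3/2}\le CF$. By Lemma \ref{lm:ode}, the first six quantities are $O(\sqrt t\,F)$. Also $t\chi^{1/2}\le t^{1/4}\chi+t^{7/4}$. Hence $\mathcal E=O(t^{1/4}(F+\chi))$, with a constant that may depend on $\rho$ and $K$.

Next, $|H+\Delta d|\le C|s|$ with $C$ independent of $\rho$. So the first term of $\mathcal N[W_\pm]$ is $O(\sqrt t\,F)$ where $s\ge0$. Where $s<0$ we have $F=1$, and this term is at most $\veps/2$ in modulus if $\rho$ is small. Fix such a $\rho$. Then $\pm\mathcal N[W_\pm]\ge0$ in $G$ for small $t$, whatever $K$ is.

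(c) {\it Comparison.} On the part of $\pa G$ where $\chi\ge1$, \eqref{apriori} gives $W_-\le w\le W_+$ if $K$ is large. For \eqref{D} there remains the part $s=0$. There $w=0$ and $\eta_\pm=tw_2\pm\veps Y(0)\pm K\chi$, so the same inequalities hold for small $t$. The functions $U(W_\pm/\sqrt t)$ have the same initial trace in $G$ as $u$. Hence $W_-\le w\le W_+$ in $G$ for small $t$.

At $x_0$ we have $\chi=0$, and $\veps$ is arbitrary. If $R=0$, we get $w=-(1+Z(0))Ht+o(t)$, which is \eqref{zero}. If $R>0$, we get
\[
w(x_0,t)=R+\frac tR\log J+t^2\Big(w_2(x_0)-\frac{\gamma H(y_0)}{R^2}\Big)+o(t^2).
\]
By \eqref{tail} and the expansion
\begin{equation}\label{erfc}
U_*(\xi)=\frac{e^{-\xi^2/4}}{\sqrt\pi\,\xi}\big(1-2\xi^{-2}+O(\xi^{-4})\big),
\end{equation}
this is \eqref{second}, with $\Theta$ determined by $R$, $J$ and $w_2(x_0)$. For the Cauchy problem for the heat equation, $Z=0$.

(d) {\it Boundaries of class $C^2$.} Given $\delta>0$, modify $\pa\Om$ in a small ball about $y_0$ to obtain $C^2$ domains $\Om_-\subset\Om\subset\Om_+$. Do this so that, near $y_0$, $\pa\Om_\pm$ is the tangent paraboloid with curvatures $\kappa_j(y_0)\mp\delta$. The smooth case applies to $\Om_+$. If $J>0$ or $R=0$, it also applies to $\Om_-$, provided $\delta$ and the ball are small. Comparing the solutions and letting $\delta\to0$ gives \eqref{first} and \eqref{zero}.
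\end{proof}

\section{Stationary level surfaces and curvature}\label{s3}

Let $\Gamma$ be a stationary level surface. By Lemma \ref{lm:balls}, $d$ equals a constant $R$ on $\Gamma$. For \eqref{C}, the function $1-u$ solves a problem of the same kind, with $\RE^N\setminus\overline\Om$ in place of $\Om$ and $\phi(1)-\phi(1-\cdot)$ in place of $\phi$. This exchange reverses the sign of $R$, so it suffices to describe the case $R\ge0$.

\begin{lemma}\label{lm:geom}
If $R=0$, then $\Gamma=\pa\Om$ and $H$ is constant. If $R>0$, then $\pa\Om$ is smooth, and $y\mapsto y+R\nu(y)$ is a diffeomorphism of $\pa\Om$ onto $\Gamma=\{d=R\}$. Moreover, $y$ is the only point of $\pa\Om$ nearest to its image, and
\begin{equation}\label{wein}
b_j:=1-R\kappa_j>0,\qquad \prod_{j=1}^{N-1}b_j=c\quad\text{on }\pa\Om
\end{equation}
for a constant $c>0$.
\end{lemma}

\begin{proof}
If $R=0$, then $\Gamma$ is open and closed in $\pa\Om$, and \eqref{zero} applies.

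Let $R>0$. The hypersurface $\Gamma$ separates $\RE^N$ into two components, and $\pa\Om$ lies in one of them. Let $n$ be the unit normal of $\Gamma$ pointing out of that component. If $y\in\pa\Om$ is nearest to $x\in\Gamma$, the segment $[y,x)$ misses $\Gamma$ and is normal to $\Gamma$ at $x$. Hence $y=x-Rn(x)$ is unique, and $x=y+R\nu(y)$.

The map $x\mapsto y$ is continuous, injective and proper. By invariance of domain and connectedness, it is onto $\pa\Om$. It follows that $\Gamma=\{d=R\}$.

By \eqref{first}, $\prod b_j$ is a constant $c\ge0$. If $c=0$, the $C^1$ map $y\mapsto y+R\nu(y)$ would be singular everywhere, and its image $\Gamma$ would have zero area. So $c>0$. Equation \eqref{wein} is then elliptic, and its $C^2$ solutions are smooth \cite[Lemma 17.16]{GT}.
\end{proof}

The principal curvatures of $\Gamma$ are $m_j=\kappa_j/b_j$. Thus, for any $R$ and a suitable orientation of $\Gamma$,
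\begin{equation}\label{weinG}
\prod_j(1+|R|m_j)\ \text{ is constant if }R\ne0,\qquad \sum_jm_j\ \text{ is constant if }R=0 .
\end{equation}
Also, $\pa\Om$ is round if and only if $\Gamma$ is round.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
For $N=2$, \eqref{wein} says that the curvature is constant. Let $N=3$, and rescale so that $R=1$. Put
\[
M=\sum_jm_j,\qquad P=\sum_{i,j,k}\frac{(\nabla_kh_{ij})^2}{b_ib_jb_k},
\]
where $h_{ij}$ is the second fundamental form of $\pa\Om$ in a principal orthonormal frame. In the Appendix we show that \eqref{wein} implies
\begin{equation}\label{Theta}
\Theta=\tfrac12(M+H)-\tfrac14MH-\tfrac1{12}P .
\end{equation}
By \eqref{second}, $\Theta+\gamma H/2$ is constant on $\pa\Om$. With $\sigma=b_1+b_2$ we have $H=2-\sigma$ and $M=\sigma/c-2$. Hence, for some constants $\alpha_0,\alpha_1$,
\begin{equation}\label{P}
P=\frac3c\,\sigma^2+\alpha_1\sigma+\alpha_0 .
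\end{equation}

It suffices to prove that $\sigma$ is constant, since $b_1$ and $b_2$ are then constant. Suppose that $\nabla\sigma\ne0$ at some point. The point is not umbilic, because $\sigma$ attains its least possible value $2\sqrt c$ at umbilics. Near it write
\[
b_1=\sqrt c\,\coth\omega,\qquad b_2=\sqrt c\,\tanh\omega,\qquad \omega>0 .
\]
Take curvature line coordinates, with metric $e_1^2dx_1^2+e_2^2dx_2^2$. The Codazzi equations read
\[
\pa_2\log e_1=\frac{\pa_2b_1}{b_2-b_1}=\pa_2\log\sinh\omega,\qquad \pa_1\log e_2=\frac{\pa_1b_2}{b_1-b_2}=\pa_1\log\cosh\omega .
\]
After reparametrizing each coordinate, $e_1=c^{-1/2}\sinh\omega$ and $e_2=c^{-1/2}\cosh\omega$. From now on $\nabla$ and $\Delta$ are the flat operators in $(x_1,x_2)$. The Gauss equation $\Delta\omega=-e_1e_2\kappa_1\kappa_2$ becomes
\[
\Delta\omega=k(\omega):=-c^{-1}(\sinh\omega-\sqrt c\cosh\omega)(\cosh\omega-\sqrt c\sinh\omega).
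\]
Since $\log b_1+\log b_2$ is constant and $b_ie_i^2=\sinh2\omega/(2\sqrt c)$,
\[
P=4\sum_{i=1}^2\frac{(\pa_i\log b_1)^2}{b_ie_i^2}=\frac{32\sqrt c}{\sinh^32\omega}\,|\nabla\omega|^2 .
\]
As $\sigma=2\sqrt c\coth2\omega$, \eqref{P} gives
\[
|\nabla\omega|^2=g(\omega):=\frac{\sinh2\omega}{32\sqrt c}\big(12\cosh^22\omega+2\sqrt c\,\alpha_1\cosh2\omega\sinh2\omega+\alpha_0\sinh^22\omega\big).
\]

Differentiating this shows that $\nabla\omega$ is an eigenvector of $D^2\omega$ with eigenvalue $g'/2$. The other eigenvalue is $k-g'/2$. The identity $\frac12\Delta|\nabla\omega|^2=|D^2\omega|^2+\nabla\omega\cdot\nabla\Delta\omega$ therefore yields
\[
\tfrac12(g''g+g'k)=\tfrac14g'^2+\big(k-\tfrac12g'\big)^2+k'g
\]
for $\omega$ in an interval. Both sides are entire functions of $\omega$, so the equality also holds at $\omega=0$. There $g=0$, and it reduces to $(g'-k)(g'-2k)=0$. But $k(0)=c^{-1/2}$ and $g'(0)=\frac34c^{-1/2}$, a contradiction.
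\end{proof}

\begin{remark}\label{rm:six}
This local argument has no analogue in $\RE^6=\RE^3\times\RE^3$. Let $r_1,r_2$ be the norms of the two components, and put $\eta=(r_1-r_2)/\sqrt2$. Consider the Cauchy problem for the heat equation, with $\Om=\{\eta>-R/2\}$. The function $r_1r_2u$ solves the heat equation in the variables $(r_1,r_2)$. So, at points of $\Om$ where $r_1,r_2$ are large compared with $d$ and $R$,
\[
u=U_*(d/\sqrt t)+\frac{\eta-R/2}{r_1r_2}\sqrt{\frac t{4\pi}}\;e^{-d^2/4t}
\]
up to exponentially smaller terms. On the distant part of $\{\eta=R/2\}$, which is not round, every coefficient of the short-time expansion is thus constant.
\end{remark}

\section{Generic nonlinearities in every dimension}\label{s4}

Let $\Gamma\subset\Om$ be stationary. Put $v=\phi(u)$, $\alpha=\phi(a)$ and $p=(\phi^{-1})'\in C^1$. Then
\begin{equation}\label{v}
p(v)\,\pa_tv=\Delta v,\qquad v=\alpha(t)\ \text{ on }\Gamma .
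\end{equation}
By interior regularity \cite{LSU}, $v$ belongs locally to the parabolic H\"older class $C^{5/2,5/4}$.

\begin{lemma}\label{lm:flux}
If $\Gamma$ is not round, there are $x_1,x_2\in\Gamma$ such that, for all small $t$, $\alpha'(t)>0$ and the numbers $|\nabla v(x_1,t)|$, $|\nabla v(x_2,t)|$ are positive and distinct.
\end{lemma}

\begin{proof}
Put $s=d-R$ and $\alpha_*(t)=\sqrt t\,e^{-R^2/4t}$. By \eqref{first}, $\alpha/\alpha_*$ has a positive finite limit as $t\to0^+$. Fix any $x_1\in\Gamma$. By \eqref{apriori}, there is a ball $B$ centered at $x_1$ in which $s$ is smooth and $v$ is comparable with $\sqrt t\,e^{-d^2/4t}$ for small $t$.

(a) {\it Signs.} By Schauder estimates, the functions $v(x_1+tx,\,t+t^2\tau)/\alpha(t)$ converge in $C^{2,1}_{loc}$, along subsequences as $t\to0^+$, to entire solutions of the heat equation. Divide such a limit by $\exp(-R\,x\cdot\nu/2+R^2\tau/4)$, where $\nu=\nabla d(x_1)$. The quotient is a bounded entire solution of a heat equation with constant drift, so it equals $1$. Hence
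\begin{equation}\label{signs}
t^2\alpha'(t)/\alpha(t)\to R^2/4,\qquad t\,\pa_sv(x_1,t)/\alpha(t)\to-R/2 .
\end{equation}

(b) {\it Expansion of the flux.} Let $V_0(s,t)$ be the bounded solution of the heat equation on $s>0$ with initial value $0$ and boundary value $\alpha$. Put $V_l=\int_s^\infty V_{l-1}$ for $l\ge1$; these functions also solve the heat equation. The value $V_l(0,t)$ is the Riemann--Liouville integral of $\alpha$ of order $l/2$. By Laplace's method,
\[
V_l(0,t)\sim(2t/R)^l\alpha(t),\qquad 0\le V_l(s,t)\le Ct^l\alpha(t).
\]
Define smooth functions $A_l$ near $\Gamma$ by $A_{-1}=0$ and
\begin{equation}\label{transport}
2\pa_sA_l+A_l\Delta s=\Delta A_{l-1},\qquad A_0=1\ \text{ and }\ A_l=0\ (l\ge1)\ \text{ on }\Gamma .
\end{equation}
For $K\ge1$ let $z=v-\sum_{l=0}^KA_lV_l$ in $B^+=B\cap\{s>0\}$. Then $z=0$ on $\Gamma$, $|z|\le C\alpha_*$, and
\[
\pa_tz-\Delta z=(1-p(v))\,\pa_tv+V_K\,\Delta A_K .
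\]
In $B^+$ we have $|1-p(v)|\le C\alpha_*$, and $\pa_tv=O(e^{-c/t})$ by interior estimates. So the right-hand side is $O(t^K\alpha_*)$.

For small $t$, the function $\mathcal Z=\alpha_*(t)(t+|x-x_1|^2)^K$ satisfies
\[
\pa_t\mathcal Z-\Delta\mathcal Z\ge\Big(\frac{R^2}{4t^2}-\frac{C_K}t\Big)\mathcal Z\ge t^K\alpha_* .
\]
The maximum principle gives $|z|\le C\mathcal Z$ in $B^+$. The boundary gradient estimate in $(B^+\cap B_{\sqrt t}(x_1))\times(t/2,t]$ then gives $|\nabla z(x_1,t)|\le Ct^{K-1/2}\alpha_*(t)$. With $c_l=\pa_sA_l|_\Gamma$, we have proved that
\begin{equation}\label{fluxexp}
\pa_sv(x_1,t)=\pa_sV_0(0,t)+\sum_{l=0}^Kc_l(x_1)V_l(0,t)+O\big(t^{K-1/2}\alpha(t)\big).
\end{equation}

(c) {\it The first nonconstant coefficient.} On $\Gamma$ put
\[
\sigma_k=\pa_s^k\Delta s=-k!\sum_jm_j^{k+1}.
\]
Since $\Gamma$ is not round, there is a least $k\ge0$ for which $\sigma_k$ is not constant.

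Write $\Delta=\pa_s^2+(\Delta s)\pa_s+\Delta_s$, where $\Delta_s$ is the Laplacian of the parallel hypersurface. Apply $\pa_s^{i-1}$ to \eqref{transport} and restrict to $\Gamma$. Induction on $i+l$, and then on $l$, shows that $\pa_s^iA_l$ is constant on $\Gamma$ whenever $i+l\le k$. Indeed, the terms coming from $\Delta_s$ are tangential derivatives of quantities already known to be constant.

For $i+l=k+1$ and $i\ge1$, the same computation gives on $\Gamma$
\[
2\pa_s^{k+1}A_0=-\sigma_k+\text{const},\qquad 2\pa_s^iA_l=\pa_s^{i+1}A_{l-1}+\text{const}\quad(l\ge1).
\]
Hence $c_0,\dots,c_{k-1}$ are constant and $c_k=-2^{-k-1}\sigma_k+\text{const}$. Choose $x_1,x_2$ with $c_k(x_1)\ne c_k(x_2)$. Then \eqref{fluxexp} with $K=k+1$ gives
\[
\pa_sv(x_1,t)-\pa_sv(x_2,t)\sim\big(c_k(x_1)-c_k(x_2)\big)(2t/R)^k\alpha(t).
\]
Together with \eqref{signs}, this proves the lemma.
\end{proof}

The next lemma is local, and it does not use the normalization $\phi'(0)=1$.

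\begin{lemma}\label{lm:reg}
Let $m\in\mathbb N$, and let $p\in C^1$ be positive with $p+1/p+|p'|\le m$. Let $v_1,v_2$ solve $p(v)\pa_tv=\Delta v$ in $B_{1/m}(0)\times(t_0-\frac1m,t_0+\frac1m)$, with $C^{5/2,5/4}$ norms at most $m$. Suppose that
\[
v_1(0,t)=v_2(0,t)=\alpha(t)\quad\text{and}\quad\nabla v_i(0,t)\text{ is parallel to }e_N\quad\text{for all }t .
\]
Suppose also that $\alpha'$, $|\nabla v_1|$, $|\nabla v_2|$ and $\big||\nabla v_1|-|\nabla v_2|\big|$ are at least $1/m$ at $(0,t_0)$.

Then $p$ is $C^\infty$ on an open interval containing $\alpha(t_0)$, and there $|p^{(j)}|\le C(j,m,N)$ for every $j$.
\end{lemma}

\begin{proof}
For each of the two solutions, write the level sets near $(0,t_0)$ as $x_N=X(x',v,t)$. We use $v$ as an independent variable, and primes on $\nabla$ and $\Delta$ refer to $x'$. Then $X\in C^{5/2,5/4}$ solves the uniformly parabolic equation
\begin{equation}\label{hodo}
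p(v)X_t=\Delta'X-\frac{2\nabla'X\cdot\nabla'X_v}{X_v}+\frac{1+|\nabla'X|^2}{X_v^2}\,X_{vv}.
\end{equation}
The only coefficient of limited regularity is $p(v)$, and it does not depend on $(x',t)$. Difference quotients in $(x',t)$ and interior Schauder estimates therefore show, inductively, that every derivative of $X$ with respect to $(x',t)$ lies in $C^{5/2,5/4}$.

Say that a function is of class $\mathcal C^k$ if it has continuous derivatives of all orders in $(x',t)$ and of order up to $k$ in $v$, including the mixed ones. Thus $X\in\mathcal C^2$. Assume that $p\in C^k$ for some $k\ge1$. Solving \eqref{hodo} for $X_{vv}$ and iterating gives $X\in\mathcal C^{k+2}$.

Let $\tau$ be the inverse function of $\alpha$; it is the same for both solutions. Along the curve $(0,v,\tau(v))$ we have
\[
X=0,\qquad \nabla'X=0,\qquad X_t=-\alpha'X_v\ne0 .
\]
The implicit function theorem gives $\tau\in C^{k+2}$. Differentiating $X(0,v,\tau(v))=0$ twice,
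\[
X_{vv}+2X_{vt}\tau'+X_{tt}\tau'^2+X_t\tau''=0 .
\]
On the curve, \eqref{hodo} reads $X_{vv}=X_v^2(pX_t-\Delta'X)$. Hence
\begin{equation}\label{key}
\tau''+p\,X_v^2=\frac{X_v^2\,\Delta'X-2X_{vt}\tau'-X_{tt}\tau'^2}{X_t}.
\end{equation}
Both $X_v^2$ and the right-hand side are $C^{k+1}$ functions of $v$ along the curve.

Now subtract the identities \eqref{key} for the two solutions. The term $\tau''$ cancels, and $p$ is multiplied by
\[
|\nabla v_1(0,\tau(v))|^{-2}-|\nabla v_2(0,\tau(v))|^{-2},
\]
which does not vanish near $\alpha(t_0)$. So $p\in C^{k+1}$, and by induction $p\in C^\infty$.

All these steps can be carried out on nested neighborhoods containing one whose size depends only on $m$ and $N$. The constants at each step depend only on $m$, $N$ and the number of derivatives. This gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)}]
Suppose that $\Gamma$ is not round, and take $x_1,x_2$ from Lemma \ref{lm:flux}. The gradient $\nabla v(x_i,t)$ is normal to $\Gamma$ at all times. So, for every small $t_0$, Lemma \ref{lm:reg} applies with some $m$ to the restrictions of $v$ near $x_1$ and $x_2$, after rigid motions. Since $a(t)\to0$ as $t\to0^+$, it follows that $\phi\in C^\infty(0,\veps)$ for some $\veps>0$.

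The bounds on $p=(\phi^{-1})'$ show moreover that $\phi$ belongs to one of the countably many sets
\[
\big\{\phi\in\mathcal F^k:\ \phi\in C^\infty(I),\ |\phi^{(j)}|\le C'(j,m,N)\text{ on }I\text{ for all }j\ge1\big\}.
\]
Here $m,N\in\mathbb N$, $I\subset(0,1)$ is an open interval with rational endpoints, and the constants $C'$ do not depend on $\phi$. Each set is closed, by the Arzel\`a--Ascoli theorem. Each has empty interior, because a basic neighborhood in $\mathcal F^k$ restricts only finitely many derivatives. The complement of their union is the required residual set.
\end{proof}

\section{Large-time behavior in the Cauchy problem}\label{s5}

In this section $u$ solves \eqref{C} and $v=\phi(u)$. Interior estimates and parabolic scaling give
\begin{equation}\label{scale}
|\nabla u|\le\frac C{\sqrt t},\qquad|\pa_tu|\le\frac Ct,\qquad [D^2v(\cdot,t)]_{C^{1/2}}\le Ct^{-5/4}\sup_{\RE^N\times[t/2,t]}u .
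\end{equation}

\begin{lemma}\label{lm:quadric}
A stationary level surface contained in the zero set of a nonzero polynomial of degree at most two is round.
\end{lemma}

\begin{proof}
The hypersurface $\Gamma$ is closed and of class $C^2$. It cannot lie in an irreducible quadratic cone, whose curvature is unbounded near the vertex. So, in suitable coordinates, it is a hyperplane or a component of
\[
\Big\{\sum_{j\le k}\lambda_jx_j^2=1\Big\}\qquad\text{or}\qquad\Big\{\sum_{j\le k}\lambda_jx_j^2=2x_N\Big\}\quad(k<N),
\]
with all $\lambda_j\ne0$.

If $\Gamma$ is not round, it contains a branch of a noncircular conic lying in a coordinate $2$-plane. Let $q$ be the length of the gradient of the defining polynomial; it is not constant on this branch. Along the branch, the principal curvatures of $\Gamma$ are $\mu_1q^{-3},\mu_2q^{-1},\dots,\mu_{N-1}q^{-1}$, with constants $\mu_j$ and $\mu_1\ne0$. The expression in \eqref{weinG} is then a nonconstant polynomial in $1/q$, a contradiction.
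\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cauchy}{\rm(i)}]
Replacing $u$ by $1-u$ if necessary, assume that $\Om$ contains arbitrarily large balls and $\Om^c$ does not. By Lemma \ref{lm:geom}, all points of $\Om^c$ lie within a bounded distance of $\Gamma$.

We have $u(x,t)=\int_{\Om^c}\mathcal G(x,t;y,0)\,dy$, where $\mathcal G$ is the fundamental solution of $\pa_t-\operatorname{div}(\phi'(u)\nabla\,\cdot\,)$. By \cite{Ar}, $\mathcal G$ is bounded above and below by Gaussians. Put $\mu(r)=\sup_xr^{-N}|\Om^c\cap B_r(x)|$. The upper bound gives $u(\cdot,t)\le C\mu(\sqrt t)$. The lower bound, used at a point of $\Gamma$ near an almost maximizing ball, gives $a(t)\ge c\mu(\sqrt t)$ for $t\ge1$. Since $r^N\mu(r)$ is nondecreasing, \eqref{scale} yields
\[
[D^2v(\cdot,t)]_{C^{1/2}}\le Ct^{-5/4}a(t)\qquad(t\ge1).
\]

Suppose that $\Gamma$ lies in no quadric. Then the coefficients of any polynomial of degree at most two are bounded in terms of its values at finitely many fixed points of $\Gamma$. Apply this to the Taylor polynomial of $v(\cdot,t)-\phi(a(t))$ at a point $x_0\in\Gamma$. Its values at those points are $O(t^{-5/4}a(t))$, so
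\[
|a'(t)|=|\Delta v(x_0,t)|\le Ct^{-5/4}a(t).
\]
Hence $a(t)$ tends to a limit $a_\infty>0$ as $t\to\infty$.

Choose $z_k$ with $r_k=d(z_k)\to\infty$. Along a subsequence, $u(z_k+r_kx,r_k^2t)$ converges for $t>0$ to a solution $u_\infty$. We may also assume that the sets $(\Om^c-z_k)/r_k$ converge locally to a closed set $\Sigma$. This set is nonempty and misses $B_1(0)$.

By the gradient bound in \eqref{scale}, $u_\infty=a_\infty$ on $\Sigma\times(0,\infty)$. By the Gaussian upper bound, $u_\infty\to0$ locally uniformly outside $\Sigma$ as $t\to0^+$. Comparison in each component of $\RE^N\setminus\Sigma$ gives $u_\infty\le a_\infty$ everywhere. The strong maximum principle now forces $u_\infty\equiv a_\infty$, which is absurd.

So $\Gamma$ lies in a quadric, and it is round by Lemma \ref{lm:quadric}. The hypothesis on balls excludes hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cauchy}{\rm(ii)}]
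The set $\Gamma=\{d=R\}$ meets every vertical line, and $u$ is strictly decreasing in $x_N$ by comparison. Fix $x_0\in\Gamma$.

(a) {\it A polynomial lower bound.} The positive function $z(x,t)=u(x,t)-u(x+e_N,t)$ solves $\pa_tz=\Delta(\beta z)$, where $\delta_1\le\beta\le\delta_2$ and $|\nabla\beta|\le C/\sqrt t$. The Harnack inequality \cite{AS}, after scaling, gives $z(x_0,2t)\ge cz(x_0,t)$ with $c$ independent of $t$. Put
\[
\theta_T(\rho)=\sup\big\{|u(x,t)-a(T)|:\ |x-x_0|\le\rho,\ T-\rho^2\le t\le T\big\}.
\]
Then there is $K>0$ such that $\theta_T(1)\ge z(x_0,T)\ge cT^{-K}$ for $T=2^j$, $j\ge1$.

(b) {\it A polynomial limit.} We use a scaling argument in the manner of \cite{Si}. Fix a non-integer $m>2K$. Let $\rho_T$ maximize $\rho^{-m}\theta_T(\rho)$ on $[1,\sqrt{T/2}]$. Since $\theta_T\le1$, we have $\rho_T\le CT^{K/m}=o(\sqrt T)$. Define
\[
\Pi_T(x,\tau)=\frac{u(x_0+\rho_Tx,\,T+\rho_T^2\tau)-a(T)}{\theta_T(\rho_T)},\qquad Q_\rho=\overline{B_\rho(0)}\times[-\rho^2,0].
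\]
Then $\sup_{Q_1}|\Pi_T|=1$, and $|\Pi_T|\le\rho^m$ on $Q_\rho$ for $1\le\rho\rho_T\le\sqrt{T/2}$.

The function $\Pi_T$ solves $\pa_\tau\Pi=\operatorname{div}(\phi'(u)\nabla\Pi)$. By \eqref{scale}, along a subsequence the coefficient tends locally uniformly to a positive constant $\kappa$. By interior H\"older estimates, a further subsequence of $\Pi_T$ converges locally uniformly for $\tau\le0$. The limit $\Pi$ is a nonzero solution of $\pa_\tau\Pi=\kappa\Delta\Pi$ with polynomial growth, so it is a polynomial.

If $\rho_T\to\infty$, then $|\Pi|\le\rho^m$ on $Q_\rho$ for all $\rho>0$. Since $m$ is not an integer, this forces $\Pi=0$, a contradiction. So we may assume that $\rho_T$ converges. Undoing the dilation and translation, we obtain a nonzero polynomial solution $\Pi$ such that, for $\tau\le0$,
\[
\Pi(x_0,0)=0,\qquad \Pi(\cdot,\tau)\text{ is constant on }\Gamma,\qquad \pa_N\Pi\le0 .
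\]

(c) {\it Conclusion.} The polynomial $-\pa_N\Pi$ is a solution that is nonnegative for $\tau\le0$, and so is its parabolically homogeneous part of top degree. If that degree were positive, this part would vanish at the origin, and hence identically by the strong maximum principle. So $-\pa_N\Pi$ is a constant $\lambda$.

If $\lambda=0$, then $\Pi$ depends only on $\tau$, because $\Gamma$ meets every vertical line. The equation then gives $\Pi=0$. Thus $\lambda>0$, and
\[
\Pi(x,\tau)=\Pi(x_0,\tau)+\lambda\big(g(x')-x_N\big),\qquad\Gamma=\{x_N=g(x')\},
\]
for a polynomial $g$. The equation for $\Pi$ shows that $\Delta g$ is constant.

Suppose that $g$ has degree $k\ge3$. Let $g_k$ be its leading part, and let $\vartheta$ maximize $|g_k|$ on the unit sphere, so that $\nabla g_k(\vartheta)=kg_k(\vartheta)\vartheta\ne0$. At $x'=r\vartheta$, as $r\to\infty$, we have $m_j=O(1/r)$ and
\[
\Big|\sum_jm_j\Big|=\left|\frac{\Delta g}{(1+|\nabla g|^2)^{1/2}}-\frac{D^2g(\nabla g,\nabla g)}{(1+|\nabla g|^2)^{3/2}}\right|=\frac{k-1}r+o\Big(\frac1r\Big).
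\]
Since $m_j\to0$, the constant in \eqref{weinG} is $1$ if $R\ne0$ and $0$ if $R=0$. In either case $\sum_jm_j=O(r^{-2})$, a contradiction.

So $g$ has degree at most two, and $\Gamma$ is round by Lemma \ref{lm:quadric}. A round entire graph is a hyperplane, and therefore $\pa\Om$ is a hyperplane too.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:ode}]
We have $L1=1$ and $L(\xi^2+2\delta_2)\ge0$. So the maximum principle holds for bounded functions on any interval, and bounded solutions are obtained by exhaustion with bounded intervals. It gives $Y\ge0$, and $Y$ cannot vanish because $F>0$. For \eqref{C}, $L(1+Z)=A$ gives $1+Z\ge\delta_1$.

For large $\xi$,
\[
L(\xi^{-2}-\xi^{-5/2})=\tfrac14\xi^{-5/2}+O(\xi^{-4})\ge\xi^{-3}.
\]
Hence $Q=O(\xi^{-2})$ as $\xi\to+\infty$, for $Q=Y,Z$.

Next, $(EQ')'=E\,(Q-LQ)/A$. Since $Q$ is bounded, $EQ'$ tends to $0$ at infinity. For $\xi>0$ we have $\int_\xi^\infty E/A\le2E(\xi)/\xi$, and so
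\[
|Q'(\xi)|\le\frac2\xi\sup_{[\xi,\infty)}|Q-LQ| .
\]
The same argument applies for $\xi<0$. This gives the bound on $Q'$, and the equation gives the bound on $Q''$.

Finally, $\Psi=AZ''=Z+\frac12\xi Z'-(A-1)$ is bounded, and $(E\Psi)'=E(\frac32Z'-A')$. As above, $\Psi=O(\xi^{-4})$ as $\xi\to+\infty$. Therefore $(\xi^2Z)'=2\xi(\Psi+A-1)$ is integrable, and $\gamma$ exists.
\end{proof}

\begin{proof}[Proof of \eqref{Theta}]
Since $\Theta$ does not depend on $\phi$ or on the problem, we compute it for the Cauchy problem for the heat equation. Take $y_0=0$ and $x_0=e_N$. Near $0$ write $\Om=\{x_N>f(y)\}$, where $f=f_2+f_3+f_4+O(|y|^5)$, each $f_l$ is homogeneous of degree $l$, and $f_2=\frac12\sum\kappa_jy_j^2$. Below, $f_{ijk}$ and $f_{iikk}$ denote partial derivatives at $0$, so that $f_{ijk}=\nabla_kh_{ij}$.

Up to exponentially smaller terms,
\[
u(x_0,t)=(4\pi t)^{-\frac{N-1}2}\int_{|y|<\rho}e^{-|y|^2/4t}\,U_*\Big(\frac{1-f(y)}{\sqrt t}\Big)\,dy .
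\]
Insert \eqref{erfc} and put $y=\sqrt{2t}\,z$. Laplace's method gives
\[
\Theta=2\,\mathbb E\big[f_2+f_4-\tfrac12f_2^2+\tfrac12f_3^2\big],
\]
where the $z_j$ are independent centered Gaussian variables with variances $1/b_j$.

Up to third order terms, the shape operator of the graph has entries
\[
\pa_{ij}f-\sum_k\pa_if\,\pa_kf\,\pa_{kj}f-\tfrac12|\nabla f|^2\pa_{ij}f .
\]
Differentiate the logarithm of \eqref{wein} once and twice in $y_k$ at the origin:
\[
\sum_i\frac{f_{iik}}{b_i}=0,\qquad \sum_i\frac{f_{iikk}-2\kappa_i^3\delta_{ik}-\kappa_k^2\kappa_i}{b_i}+\sum_{i,j}\frac{f_{ijk}^2}{b_ib_j}=0 .
\]
Put $M_2=\sum m_j^2$ and use $\kappa_jm_j=m_j-\kappa_j$. Wick's formula gives
\[
\mathbb Ef_2=\tfrac12M,\qquad \mathbb Ef_2^2=\tfrac14(M^2+2M_2),\qquad \mathbb Ef_3^2=\tfrac16P,
\]
\[
\mathbb Ef_4=\frac18\sum_{i,k}\frac{f_{iikk}}{b_ib_k}=\frac18\big(-P+2(M_2-M+H)+M(M-H)\big).
\]
Substituting these values yields \eqref{Theta}.
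\end{proof}

\end{document}
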